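\documentclass[a4paper,leqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\be}{\mathbb E}
\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fss}{\mathcal{FS}}
\newcommand{\co}{\mathrm{c}_0}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\vare}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{mainproblem*}{Problem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
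\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Closed ideals on classical Banach spaces]{The number of closed
ideals of operators on $\ell_1\oplus\co$ and on other classical Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that $\cL(\ell_p\oplus\ell_q)$ and $\cL(\ell_p\oplus\co)$ have exactly
$2^\cont$ closed ideals for all $1\le p<q<\infty$, settling the last case,
$\ell_1\oplus\co$. For $p>1$ we find $2^\cont$ closed ideals between the ideal
of finitely strictly singular operators and any one of its proper closed
subideals, and we show that this ideal is not countably generated. This answers
a question of Schlumprecht and Zs\'ak. Finally, if $X$ is an
infinite-dimensional finite direct sum of separable $L_p(\mu)$ and $C(K)$
spaces, then $\cL(X)$ has either $3$ or $2^\cont$ closed ideals.
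\end{abstract}

\maketitle

\section{Introduction}

If $X$ is $\co$ or $\ell_p$, $1\le p<\infty$, then the algebra $\cL(X)$ has just
three closed ideals: $\{0\}$, the compact operators $\cK$, and $\cL(X)$
itself~\cite{GMF}. Sums of two such spaces behave very differently. Write
$Y_q=\ell_q$ for $q<\infty$ and $Y_\infty=\co$, and let $1\le p<q\le\infty$.
Apart from two maximal ideals, the proper closed ideals of
$\cL(\ell_p\oplus Y_q)$ correspond to the closed ideals of $\cL(\ell_p,Y_q)$.
Each of the latter, other than $\{0\}$ and $\cK$, contains the closed ideal
$\cJ^{I_{p,q}}$ generated by the formal inclusion $I_{p,q}\colon\ell_p\to Y_q$
(see \cite[Theorem~5.3.2]{P} and \cite[Section~1]{FSZ1}).

Pietsch~\cite[Problem~5.3.3]{P} asked whether there are infinitely many closed
ideals. Finitely many were found in \cite{M,SSTT,S}. Then Schlumprecht and
Zs\'ak~\cite{SZ} constructed, for $1<p<q<\infty$, a chain of $\cont=2^{\aleph_0}$
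closed ideals between $\cJ^{I_{p,q}}$ and the ideal $\fss$ of finitely strictly
singular operators. Their theorem was extended to every pair
$(p,q)\ne(1,\infty)$ in \cite{W,FSZ1}. After Johnson and Schechtman~\cite{JS} had
found $2^\cont$ closed ideals in $\cL(L_p)$, $1<p\neq2<\infty$, Freeman,
Schlumprecht and Zs\'ak~\cite{FSZ2} raised the count to $2^\cont$, again for
every $(p,q)\ne(1,\infty)$. For the remaining pair, the best result we know of is
the chain of length $\omega_1$ of Sirotkin and Wallis~\cite{SW}.

\begin{mainproblem*}[{\cite[Section~1]{FSZ1}}]
Does $\cL(\ell_1,\co)$ have at least $\cont$ closed ideals?
\end{mainproblem*}

Our first result gives the optimal answer. By a \emph{copy of $\cP(\br)$} we mean
a family $(\cJ_\Gamma)_{\Gamma\subset\br}$ of closed ideals such that
$\cJ_\Gamma\subset\cJ_\Delta$ if and only if $\Gamma\subset\Delta$. Such a family
contains chains of size $\cont$ and antichains of size $2^\cont$.

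\begin{mainthm}\label{A}
For all $1\le p<q\le\infty$ there is a copy of $\cP(\br)$ in $\cL(\ell_p,Y_q)$
between $\cJ^{I_{p,q}}$ and $\fss$. In particular, $\cL(\ell_1\oplus\co)$ has
exactly $2^\cont$ closed ideals.
\end{mainthm}

For $p>1$, and so in the whole range of~\cite{SZ}, the lower end of the interval
can be replaced by an arbitrary proper closed subideal of $\fss$.

\begin{mainthm}\label{B}
Let $1<p<q\le\infty$.
\begin{enumerate}
\item[(i)] If $\cI$ is any closed ideal of $\cL(\ell_p,Y_q)$ that does not
contain $\fss$, then there is a copy of $\cP(\br)$ between $\cI$ and
$\overline{\cI+\fss}$.
\item[(ii)] The closed ideal $\fss$ is not generated by countably many operators.
\end{enumerate}
\end{mainthm}

Part~(ii) answers in the negative the question, raised in
\cite[Section~5]{SZ}, whether $\fss$ has a single generator. Both parts are false
when $p=1$ and $q<\infty$.

Theorem~\ref{A} suggests that $\ell_p$ and $\co$ are the only separable classical
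spaces with fewer than $2^\cont$ closed operator ideals. This is indeed so.

\begin{mainthm}\label{C}
Let $X$ be a separable, infinite-dimensional Banach space that is a finite direct
sum of spaces of the form $C(K)$ or $L_p(\mu)$, where $p\in[1,\infty)$ may vary
with the summand. Then either $X$ is isomorphic to $\co$ or to some $\ell_p$, or
$\cL(X)$ has exactly $2^\cont$ closed ideals.
\end{mainthm}

Beyond Theorem~\ref{A}, two spaces have to be dealt with: $L_1[0,1]$ and
$C[0,\omega^\omega]$. Johnson, Pisier and Schechtman~\cite{JPS} found $\cont$
closed ideals in $\cL(L_1)$, $\cL(C[0,1])$ and $\cL(\ell_\infty)$. As reported
in~\cite{N}, A.~Acuaviva has announced that $\cL(L_1)$ has $2^\cont$ closed
ideals. We include a short proof of that case but claim no priority for it. The
result for $C[0,\omega^\omega]$, which implies the one for $C[0,1]$, appears to
be new.

Section~\ref{sec:def} collects notation and the results that we quote.
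Section~\ref{sec:key} contains the lemmas behind our three constructions, which
use graphs of large girth, random sign matrices and countable compact spaces,
respectively. The theorems are deduced in Section~\ref{sec:main}, and
Section~\ref{sec:open} lists what we could not decide.

\section{Definitions and known results}\label{sec:def}

\subsection{Spaces}
Scalars are real. The counts in Theorems~\ref{A} and~\ref{C} pass to complex
scalars through the map $\cJ\mapsto\cJ+i\cJ$. The closed unit ball of $X$ is
$B_X$. We write $(\bigoplus X_n)_q$ for an $\ell_q$-sum if $q<\infty$, and for a
$\co$-sum if $q=\infty$. In a sequence space, $(e_i)$ is the unit vector basis,
$P_F$ is the projection onto the coordinates in $F$, and
$P_n=P_{\{1,\dots,n\}}$. By a theorem of Pe{\l}czy\'nski,
$(\bigoplus_n\ell_2^{d_n})_p$ is isomorphic to $\ell_p$ for $1<p<\infty$ and any
positive integers $d_n$. For this and other standard facts see~\cite{AK}.

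\subsection{Operator ideals}\label{sub:ideals}
An \emph{ideal} of $\cL(X,Y)$ is a subspace that is stable under composition with
members of $\cL(Y)$ on the left and of $\cL(X)$ on the right. We identify the
ideals belonging to isomorphic pairs of spaces. The closed ideal generated by $S$
is $\cJ^S$, and $\cI\vee\cJ=\overline{\cI+\cJ}$. If $X$ and $Y$ are separable,
then $\cL(X,Y)$ has at most $\cont$ elements, and so at most $2^\cont$ ideals.

Suppose that $X$ and $Y$ are isomorphic to complemented subspaces of $Z$. To a
closed ideal $\cJ$ of $\cL(X,Y)$ assign the closed ideal
\[
\{V\in\cL(Z): AVB\in\cJ\text{ for all }A\in\cL(Z,Y),\ B\in\cL(X,Z)\}.
\]
An operator $T\colon X\to Y$ lies in $\cJ$ exactly when the composite
$Z\to X\to Y\to Z$ lies in this ideal. So a copy of $\cP(\br)$ in $\cL(X,Y)$
yields one in $\cL(Z)$.

\subsection{Separating ideals}
Let $(T_M)_{M\subset\bn}$ be a family in $\cL(X,Y)$. A \emph{test sequence} for
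it is a sequence of seminorms $\Phi_m$ on $\cL(X,Y)$, with
$\Phi_m(V)\le\norm V$, such that
\begin{equation}\label{eq:test}
\Phi_m(AT_MB)\to0\qquad\text{as }m\to\infty,\ m\notin M,
\end{equation}
for all $M\subset\bn$, $A\in\cL(Y)$ and $B\in\cL(X)$. As in \cite{SZ,FSZ1}, our
test sequences will be averages of matrix coefficients.

Fix infinite sets $M_t\subset\bn$, $t\in\br$, with pairwise finite intersections.
For $\Gamma\subset\br$ let $\cJ_\Gamma$ be the closed ideal generated by
$\{T_{M_t}:t\in\Gamma\}$. The following device is due to Johnson and
Schechtman~\cite{JS}; see also \cite[Section~2]{FSZ2}.

\begin{lem}\label{lem:sep}
Let $(\Phi_m)$ be a test sequence for $(T_M)$. If $t\notin\Gamma$, then
$\lim_{m\in M_t}\Phi_m(V)=0$ for all $V\in\cJ_\Gamma$. Hence, if $\Phi_m(T_M)=1$
whenever $m\in M$, then $(\cJ_\Gamma)$ is a copy of $\cP(\br)$.
\end{lem}

\begin{proof}
The operators $V$ with $\lim_{m\in M_t}\Phi_m(V)=0$ form a closed subspace. It
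contains every $AT_{M_s}B$ with $s\ne t$. Under the extra hypothesis it does not
contain $T_{M_t}$, so that $T_{M_t}\in\cJ_\Gamma$ if and only if $t\in\Gamma$.
\end{proof}

\subsection{Bernstein numbers}
For $T\in\cL(X,Y)$ put
\[
b_k(T)=\sup_{E\subset X,\ \dim E=k}\ \min_{x\in E,\ \norm x=1}\norm{Tx}.
\]
We have $b_k(ATB)\le\norm A\,b_k(T)\norm B$, and $b_{k+n}(T+R)\le b_k(T)$ if $R$
has rank at most $n$. The operator $T$ is \emph{finitely strictly singular} if
$b_k(T)\to0$. These operators form a closed operator ideal $\fss$.
Milman~\cite{M} (see \cite[Lemma~3.4]{SSTT}) showed that each $k$-dimensional
subspace of $\co$ contains a non-zero vector attaining its norm at $k$
coordinates. Hence $b_k(I_{1,\infty})\le1/k$. We also need a known duality
property.

\begin{lem}\label{lem:dual}
If $X$ is isomorphic to $\ell_p$, $1<p<\infty$, and $T\in\fss(X,Y)$, then
$T^*\in\fss(Y^*,X^*)$.
\end{lem}

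\begin{proof}
By~\cite{PR} there is a $C$ such that, for each $n$, every subspace of $X^*$ of
large enough dimension contains a subspace that is $C$-isomorphic to $\ell_2^n$
and $C$-complemented in $X^*$. So if $T^*\notin\fss$, then the identities of the
spaces $\ell_2^n$ factor through $T^*$ with uniformly bounded factors. Taking
adjoints gives $\inf_nb_n(T^{**})>0$. But $b_n(T^{**})=b_n(T)$, since $X$ is
reflexive.
\end{proof}

\subsection{Gaussian inequalities}
Let $g$ be a standard Gaussian vector in $\br^n$, and let $G$ be an $n\times k$
matrix with independent standard Gaussian entries. If $\nu$ is a seminorm on
$\br^n$ with $\nu(y)\le\norm y_2$, then the inequalities of Chevet and Gordon
state that
\begin{equation}\label{eq:gordon}
\be\,\nu(g)-\sqrt k\le\be\min_{\norm x_2=1}\nu(Gx)
\le\be\max_{\norm x_2=1}\nu(Gx)\le\be\,\nu(g)+\sqrt k .
\end{equation}
Sudakov's inequality states that
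$\be\max_{v\in F}\ip vg\ge c_1\varrho\sqrt{\log\abs F}$ for every finite
$\varrho$-separated set $F\subset\ell_2^n$, where $c_1>0$ is an absolute
constant. See \cite{G} and \cite[Section~3.3]{LT}.

\section{The key lemmas}\label{sec:key}

\subsection{Graphs of large girth}
The \emph{graph} of a matrix is the bipartite graph whose vertices are its rows
and columns and whose edges are its non-zero entries. For $\cL(\ell_1,\co)$ we
need matrices that are far from those factoring well through $I_{1,\infty}$,
although all their small submatrices do factor well. Sparse random matrices were
used in the same spirit, in communication complexity, by Hambardzumyan, Hatami
and Hatami~\cite{HHH}.

\begin{lem}\label{lem:girth}
For all integers $d,l\ge3$ there are $N\geq d$ and an $N\times N$ matrix $W$ with
entries in $\{0,\pm1\}$ whose graph is $d$-regular and has no cycle of length at
most $l$, and such that
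\begin{equation}\label{eq:disc}
\Big|\sum_{i,j}W(i,j)\ip{x_i}{y_j}\Big|\le2N\sqrt d
\qquad\text{for all }x_i,y_j\in B_{\ell_1}.
\end{equation}
\end{lem}

\begin{proof}
By~\cite{ES} there is a finite $d$-regular graph with no cycle of length at most
$l$. Let $N$ be its order. Obtain $W$ from its adjacency matrix by giving the
$Nd$ non-zero entries independent random signs. A cycle in the graph of $W$
projects to a closed non-backtracking walk in the original graph, so it has
length greater than $l$.

For fixed $s,t\in\{\pm1\}^N$, Hoeffding's inequality shows that
$\sum W(i,j)s_it_j>2N\sqrt d$ with probability at most $e^{-2N}<4^{-N}$. So for
some choice of signs we have $\abs{\sum W(i,j)s_it_j}\le2N\sqrt d$ for all
$s,t\in\{\pm1\}^N$, and hence for all $s,t\in[-1,1]^N$. To get~\eqref{eq:disc},
put $s_i=\ip{x_i}\sigma$ and $t_j=\ip{y_j}\sigma$, where $\sigma$ is a sequence
of independent random signs, and take expectations.
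\end{proof}

\begin{lem}\label{lem:forest}
Let $D\ge1$, and let $V$ be a finite or countable matrix with entries in
$\{0,\pm1\}$. Assume that each component of its graph either is a tree or has all
degrees at most $D$. Then there are vectors $z_v\in(D+1)B_{\ell_1}$, indexed by
the vertices, with $V(\alpha,\beta)=\ip{z_\alpha}{z_\beta}$ for every row
$\alpha$ and column $\beta$.
\end{lem}

\begin{proof}
Orient each tree towards a root, and the other components arbitrarily. All
out-degrees are then at most $D$. Put $z_v=e_v+\sum_{v\to w}\sigma_{vw}e_w$,
where $\sigma_{vw}$ is the entry on the edge $vw$. As the graph is bipartite, the
supports of $z_\alpha$ and $z_\beta$ meet only within $\{\alpha,\beta\}$. Thus
$\ip{z_\alpha}{z_\beta}=z_\alpha(\beta)+z_\beta(\alpha)=V(\alpha,\beta)$.
\end{proof}

\subsection{Random sign matrices and Bernstein numbers}
Random matrices with the restricted isometry property were brought into this
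subject in~\cite{FSZ1}, and (i) below is a property of that kind. The new point
is~(ii). If the number of rows is essentially as large as (i) permits, then we
can test against \emph{every} operator that has one small Bernstein number. It is
essential that $\delta$ does not depend on $k$.

\begin{lem}\label{lem:key}
Let $2<q\le\infty$ and $0<\vare<1$. There is $\delta=\delta(q,\vare)>0$ such that
for every $k\in\bn$ there are $d,N\in\bn$ and
$u_1,\dots,u_N\in\{\pm d^{-1/2}\}^d$ with the following properties.
\begin{enumerate}
\item[(i)] $(\ip x{u_i})_{i=1}^N\in3(B_{\ell_2^N}+\vare B_{\ell_q^N})$ for all
$x\in B_{\ell_2^d}$.
\item[(ii)] If $V\colon\ell_2^d\to\ell_q^N$ satisfies $\norm V\le1$ and
$b_k(V)\le\delta$, then $\frac1N\sum_{i=1}^N\abs{\ip{e_i}{Vu_i}}\le\vare$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta=\vare/24$. For $N\in\bn$ let $\gamma=\be\norm g_{\ell_q^N}$ and
$d=\lceil(\gamma/\eta)^2\rceil$. Then $\gamma\le\eta\sqrt d\le2\gamma$, and
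$d\to\infty$ as $N\to\infty$.

Let $\nu$ be the norm with unit ball $B_{\ell_2^N}+\eta B_{\ell_q^N}$. Then
$\nu(y)\le\norm y_2$ and $\be\,\nu(g)\le\gamma/\eta\le\sqrt d$.
By~\eqref{eq:gordon}, an $N\times d$ Gaussian matrix has expected norm at most
$2\sqrt d$ as a map $\ell_2^d\to(\br^N,\nu)$. Its conditional expectation, given
the signs of its entries, is $\sqrt{2/\pi}$ times the matrix of these signs. By
Jensen's inequality, some sign matrix has norm at most $\sqrt{2\pi d}<3\sqrt d$.
Let $u_1,\dots,u_N$ be its rows divided by $\sqrt d$. Then (i) holds, even with
$\eta$ in place of $\vare$.

We claim that there is $c=c(q,\vare)>0$ such that, for all large $N$,
\begin{equation}\label{eq:lower}
\norm V\le1\ \text{ and }\ \frac1N\sum_i\abs{\ip{e_i}{Vu_i}}>\vare
\quad\text{imply}\quad\be\norm{Vg}\ge c\gamma .
\end{equation}
Put $v_i=V^*e_i\in B_{\ell_2^d}$. If $q<\infty$, then $\gamma\le\sqrt qN^{1/q}$,
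while Jensen's and H\"older's inequalities give
\[
\be\norm{Vg}\ge\Big(\sum_i\big(\be\abs{\ip{v_i}g}\big)^q\Big)^{1/q}
=\sqrt{2/\pi}\Big(\sum_i\norm{v_i}^q\Big)^{1/q}\ge\sqrt{2/\pi}\,\vare N^{1/q}.
\]
If $q=\infty$, then $\gamma\le2\sqrt{\log N}$. The set
$I=\{i:\abs{\ip{v_i}{u_i}}>\vare/2\}$ has at least $\vare N/2$ elements. If
$i,j\in I$ and $\norm{v_i-v_j}\le\vare/4$, then $\abs{\ip{v_i}{u_j}}>\vare/4$.
For a given $i$ this happens for at most $(24/\vare)^2$ indices $j$, because
$(\ip{v_i}{u_j})_j\in3B_{\ell_2^N}+\frac\vare8B_{\ell_\infty^N}$. So for large
$N$ the vectors $v_i$ include an $\vare/4$-separated set of size at least
$\sqrt N$, and Sudakov's inequality gives~\eqref{eq:lower}.

Now put $\delta=\min\{1,c\eta/7\}$. Given $k$, take $N$ so large
that~\eqref{eq:lower} holds and $\sqrt k\le\delta\sqrt d$. Let $V$ be as in (ii),
and let $G$ be a $d\times k$ Gaussian matrix. Then
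$\min_{\norm x_2=1}\norm{VGx}=b_k(VG)\le\delta\norm G$, where $\norm G$ is the
Euclidean operator norm. Two applications of~\eqref{eq:gordon} give
\[
\be\norm{Vg}\le\delta(\sqrt d+\sqrt k)+\sqrt k\le3\delta\sqrt d
\le6\delta\gamma/\eta<c\gamma .
\]
So (ii) follows from~\eqref{eq:lower}.
\end{proof}

Next comes a vector-valued form of Milman's argument for $I_{r,q}\in\fss$.

\begin{lem}\label{lem:milman}
Let $S\in\fss(E,F)$ with $\norm S\le1$, let $1\le r<q\le\infty$, and let
$0<\vare<1$. There is $\kappa=\kappa(S,r,q,\vare)\in\bn$ with the following
property. If $X$ is a Banach space and the operators $W_i\colon X\to E$,
$i\in\bn$, satisfy
\[
(\norm{W_ix})_{i}\in B_{\ell_r}+\vare B_{Y_q}\qquad\text{for all }x\in B_X,
\]
then the operator $V\colon X\to(\bigoplus_i F)_q$, $Vx=(SW_ix)_i$, satisfies
$b_\kappa(V)\le4\vare$.
\end{lem}

\begin{proof}
The set $D=B_{\ell_r}+\vare B_{Y_q}$ is solid. Each $a\in D$ can be written as
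$a'+a''$ with $a'\in B_{\ell_r}$, $a''\in\vare B_{Y_q}$ and $\abs{a'}\le\abs a$.
Hence $\norm a_q\le\norm a_\infty^{1-r/q}+\vare$. Define $\varrho$ by
$\varrho^{1-r/q}=\vare$. There is $l=l(r,q,\vare)\in\bn$ such that every $a\in D$
with $\norm a_q>4\vare$ satisfies
\begin{equation}\label{eq:peaks}
\norm a_\infty>\varrho\qquad\text{and}\qquad
\big|\{i:\abs{a_i}\ge\norm a_\infty/3\}\big|<l .
\end{equation}
Indeed, the first assertion is immediate. If $q<\infty$, the coordinates counted
in the second exceed $\varrho/3$ in modulus, while $\norm a_q\le2$. If
$q=\infty$, they satisfy $\abs{a'_i}>\vare/3$, while $\norm{a'}_r\le1$.

The operator $S\oplus\dots\oplus S\colon\ell_\infty^l(E)\to\ell_\infty^l(F)$ is
finitely strictly singular. Choose $\kappa$ so that its $\kappa$th Bernstein
number is at most $\varrho/(8l)$. Suppose that $H\subset X$ has dimension
$\kappa$ and that $\norm{Vx}>4\vare$ for all unit vectors $x\in H$. Put
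$a_i(x)=\norm{SW_ix}$. For each unit vector $x\in H$ the sequence $(a_i(x))$
satisfies~\eqref{eq:peaks}.

For $0\le j\le l$ we construct $x_j\in H$ and $I_j\subset\bn$ with $\abs{I_j}=j$
such that
\[
\abs{a_i(x_j)-1}\le\frac j{2l}\quad(i\in I_j),\qquad
a_i(x_j)\le1\quad(i\notin I_j).
\]
Start with $x_0=0$ and $I_0=\emptyset$, and let $j<l$. Since $\norm{W_i}\le2$,
the choice of $\kappa$ gives a unit vector $y\in H$ with
$a_i(y)\le\varrho/(4l)$ for all $i\in I_j$. By~\eqref{eq:peaks},
$a_i(y)>\varrho$ for some $i$, necessarily outside $I_j$. So the continuous
function $t\mapsto\max_{i\notin I_j}a_i(x_j+ty)$ takes the value $1$ at some
$t\in[0,2/\varrho]$. Put $x_{j+1}=x_j+ty$, and form $I_{j+1}$ by adding to $I_j$
an index where this maximum is attained. For $i\in I_j$ the value of $a_i$ has
changed by at most $1/(2l)$, as required.

Finally, all the numbers $a_i(x_l)$ are at most $3/2$, and $l$ of them are at
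least $1/2$. This contradicts~\eqref{eq:peaks} for $x_l/\norm{x_l}$.
\end{proof}

For $S\in\cL(\ell_p,Y_q)$ let $S_m\colon\ell_p^m\to\ell_q^m$ be the restriction
of $P_mS$. A standard gliding hump argument shows that these finite sections
control the distance from $S$ to an ideal.

\begin{lem}\label{lem:sections}
Let $1<p<q\le\infty$. Let $X$ be an $\ell_p$-sum, and $Y$ a sum
$(\bigoplus\cdot)_q$, of finite-dimensional spaces, with $X$ isomorphic to
$\ell_p$ and $Y$ to $Y_q$. For $m\in\bn$ let $J_m\colon\ell_p^m\to X$ be a
contraction into a single summand, and let $Q_m\colon Y\to\ell_q^m$ be a
contraction that vanishes on all summands but one, different summands being used
for different $m$. Then for every closed ideal $\cI$, every $R\colon X\to Y$ in
$\cI$ and every $S\in\cL(\ell_p,Y_q)$,
\[
\dist(S,\cI)\le3\liminf_{m\to\infty}\norm{S_m-Q_mRJ_m}.
\]
\end{lem}

\begin{proof}
Let $\theta$ exceed the lower limit, and let $\tau>0$. As $p>1$, we can choose
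$0=n_0<n_1<\cdots$ with
\[
\sum_{a\ge1}\big(\norm{(I-P_{n_{a+1}})SP_{n_a}}
+\norm{P_{n_a}S(I-P_{n_{a+1}})}\big)<\tau .
\]
Put $F_a=(n_{a-1},n_a]$ for $a\geq1$, $F_0=\emptyset$, and
$D_e=\sum_{a\ge1}P_{F_{a+e}}SP_{F_a}$ for $e\in\{-1,0,1\}$. Then
$\norm{S-D_{-1}-D_0-D_1}\le\tau$.

The norm of $Q_mRJ_n$ tends to $0$ when either index tends to infinity with the
other fixed; here we use $p>1$ again. So there are $m_1<m_2<\cdots$ with
\[
m_a\ge n_{a+1},\qquad\norm{S_{m_a}-Q_{m_a}RJ_{m_a}}<\theta,\qquad
\sum_{a\ne b}\norm{Q_{m_a}RJ_{m_b}}<\tau .
\]
The operators $B=\sum_aJ_{m_a}P_{F_a}$ and $A_e=\sum_aP_{F_{a+e}}Q_{m_a}$ are
contractions. Up to an error of norm at most $\tau$, the operator $D_e-A_eRB$
equals
\[
\sum_aP_{F_{a+e}}(S_{m_a}-Q_{m_a}RJ_{m_a})P_{F_a},
\]
which has norm at most $\theta$ since $p\le q$. As $A_eRB\in\cI$, we obtain
$\dist(S,\cI)\le3\theta+4\tau$.
\end{proof}

\subsection{Countable compact spaces}\label{sub:compact}
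Let $K_h=\{t\subset\bn:\abs t\le h\}$. This is a countable closed subset of
$\{0,1\}^\bn$, and its $h$th derived set is $\{\emptyset\}$. Let $t|k$ be the set
of the $k$ least elements of $t$, with $t|k=t$ if $k\geq\abs t$. Cut
$t\in K_{h^2}$ into the consecutive, possibly empty, blocks
$t^{(i)}=(t|ih)\setminus(t|(i-1)h)$, $1\le i\le h$. Whether $n\in t^{(i)}$
depends only on $t\cap[1,n]$, so $t\mapsto t^{(i)}$ is continuous. Define a
contraction
\[
D_h\colon C(K_h)\to C(K_{h^2}),\qquad D_hf(t)=\frac1h\sum_{i=1}^hf(t^{(i)}).
\]
Let $s$ be an initial segment of $t$, and put $\lambda=\abs t-\abs s$. Then
$s^{(i)}\ne t^{(i)}$ for at most $\min\{\lambda,\lambda/h+2\}$ values of $i$.
Hence the point masses satisfy
\begin{equation}\label{eq:step}
\norm{D_h^*(\delta_t-\delta_s)}
\le\min\Big\{\frac{2\lambda}h,\ \frac{2\lambda}{h^2}+\frac4h\Big\}.
\end{equation}
Fix a free ultrafilter $\cU$ on $\bn$. For bounded functions of
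$t=\{t_1<\dots<t_{h^2}\}$, let $\Lim$ denote the iterated limit
$\lim_{t_1\to\cU}\cdots\lim_{t_{h^2}\to\cU}$.

\begin{lem}\label{lem:tree}
There is a linear functional $\varphi_h$ of norm one on
$\cL(C(K_h),C(K_{h^2}))$ such that $\varphi_h(D_h)=1$ and, for all $V$,
\[
\abs{\varphi_h(V)}\le\frac1h\sum_{k=1}^{h^2}
\Lim\norm{V^*(\delta_{t|k}-\delta_{t|(k-1)})}.
\]
\end{lem}

\begin{proof}
Let $\abs t=h^2$ and $k=(i-1)h+j$ with $1\le i,j\le h$. Let $g_{t,k}$ be the
indicator of the clopen set of those $s\in K_h$ that have $t^{(i)}|j$ as an
initial segment. Define
\[
\varphi_h(V)=\frac1h\sum_{k=1}^{h^2}\Lim\,(Vg_{t,k})(t).
\]
For fixed $j$ the functions $g_{t,(i-1)h+j}$, $1\le i\le h$, have disjoint
supports. Their sum $f_{t,j}$ therefore has norm one, and $(D_hf_{t,j})(t)=1$.
Since $\varphi_h(V)=\frac1h\sum_j\Lim\,(Vf_{t,j})(t)$, we get
$\norm{\varphi_h}=\varphi_h(D_h)=1$.

The function $g_{t,k}$ depends only on $t|k$, and $s\cup\{n\}\to s$ as
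$n\to\infty$. Taking the limits in $t_{h^2},\dots,t_{k+1}$ thus shows that
$\Lim\,(Vg_{t,k})(t)=\Lim\,(Vg_{t,k})(t|k)$. If $t|(k-1)$ is fixed and $t_k$
varies, the functions $g_{t,k}$ have disjoint supports, and so they tend weakly
to $0$. Hence $\Lim\,(Vg_{t,k})(t|(k-1))=0$. It follows that
\[
\Lim\,(Vg_{t,k})(t)=\Lim\,\ip{V^*(\delta_{t|k}-\delta_{t|(k-1)})}{g_{t,k}},
\]
which gives the estimate.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We begin with the pair that was left open in \cite{FSZ1,FSZ2}.

\begin{thm}\label{thm:l1c0}
There is a copy of $\cP(\br)$ in $\cL(\ell_1,\co)$ whose members are contained in
$\fss$.
\end{thm}

\begin{proof}
Put $d_n=2^{5^n}$ for $n\geq0$, and $N_0=2$. For $n=1,2,\dots$ apply
Lemma~\ref{lem:girth} with $d=d_n$ and $l=2(N_0+\dots+N_{n-1})$ to get an
$N_n\times N_n$ matrix $W_n$. Partition $\bn$ into sets $F_n$ of size $N_n$, and
index the rows and columns of $W_n$ by $F_n$. Define
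\begin{gather*}
T_M=\diag\big(1_M(n)W_n\big)\colon\ell_1\to\co,\\
\Phi_m(V)=\frac1{N_md_m}\Big|\sum_{i,j\in F_m}W_m(i,j)\ip{e_i}{Ve_j}\Big| .
\end{gather*}
Then $\norm{T_M}\le1$, $\Phi_m(V)\le\norm V$, and $\Phi_m(T_M)=1$ for $m\in M$.

Let $m\notin M$. We claim that
\begin{equation}\label{eq:claim}
\Big|\sum_{i,j\in F_m}W_m(i,j)\ip{x_i}{T_My_j}\Big|
\le2N_m\sqrt{d_m}\,(d_{m-1}+1)^2\qquad(x_i,y_j\in B_{\ell_1}).
\end{equation}
The left side is convex and continuous in each variable. So we may assume that
$x_i=\pm e_{\alpha_i}$ and $y_j=\pm e_{\beta_j}$. Consider the submatrix of $T_M$
whose set of rows is $\{\alpha_i\}$ and whose set of columns is $\{\beta_j\}$.
Its graph has at most $2N_m$ vertices, and each component lies in one block. A
component in a block $n>m$ is a tree. A component in a block $n<m$ has degrees at
most $d_{m-1}$. Block $m$ has no edges. By Lemma~\ref{lem:forest},
$\ip{x_i}{T_My_j}=\ip{x_i'}{y_j'}$ for suitable
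$x_i',y_j'\in(d_{m-1}+1)B_{\ell_1}$, and~\eqref{eq:claim} follows
from~\eqref{eq:disc}.

For contractions $A$ and $B$, take $x_i=A^*e_i$ and $y_j=Be_j$
in~\eqref{eq:claim}. This gives
\[
\Phi_m(AT_MB)\le2(d_{m-1}+1)^2d_m^{-1/2}\le8d_{m-1}^{-1/2}\qquad(m\notin M).
\]
So $(\Phi_m)$ is a test sequence, and Lemma~\ref{lem:sep} yields a copy of
$\cP(\br)$.

It remains to show that $T_M\in\fss$. Given $\vare>0$, take $k\ge4/\vare$. Choose
$m$ such that the unit sphere of every $k$-dimensional normed space has an
$\vare$-net of at most $N_m$ points. Put $T=T_{M\setminus[1,m]}$, and let
$E\subset\ell_1$ have dimension $k$. For each point $y$ of such a net for $E$,
select a coordinate at which $Ty$ attains its norm. Let $F$ be the set of
selected coordinates. Then $\norm{Tx}\le\norm{P_FTx}+2\vare$ for all unit vectors
$x\in E$.

A cycle in the graph of $P_FT$ would have length at most $2\abs F\le2N_m$, so
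this graph is a forest. Lemma~\ref{lem:forest} with $D=1$ gives
$P_FT=AI_{1,\infty}B$, where $Be_\beta=z_\beta$ and
$Ay=\sum_{\alpha\in F}\ip{z_\alpha}ye_\alpha$. Thus $b_k(P_FT)\le4/k\le\vare$,
and some unit vector $x\in E$ has $\norm{Tx}\le3\vare$. Hence
$b_k(T)\le3\vare$. As $T_M-T$ has finite rank, $\lim_jb_j(T_M)\le3\vare$.
\end{proof}

For Theorem~\ref{B} we start from an operator $S\in\fss\setminus\cI$ and
superimpose a great many copies of its finite sections. The resulting operators
are still finitely strictly singular, and subtracting a member of one of the
competing ideals leaves some of the copies almost intact.

\begin{proof}[Proof of Theorem~\ref{B}]
If $q\le2$, then taking adjoints maps the closed ideals of $\cL(\ell_p,\ell_q)$
order-isomorphically onto those of $\cL(\ell_{q'},\ell_{p'})$, where primes
denote conjugate indices. By Lemma~\ref{lem:dual} it maps $\fss$ onto $\fss$, and
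$p'>2$. So we may assume that $q>2$. Put $r=\max\{p,2\}<q$, and fix
$S\in\fss\setminus\cI$ with $\norm S=1$.

\emph{The operators.} Let $\vare_1=\frac12$. Using Lemmas~\ref{lem:key}
and~\ref{lem:milman}, define
\[
\delta_m=\delta(q,\vare_m),\qquad
\vare_{m+1}=\min\{\vare_m,\delta_m/2,(m+1)^{-3}\},\qquad
\kappa_m=\kappa(S,r,q,\vare_{m+1}).
\]
Now for $m=1,2,\dots$ in turn choose
\[
k_m\ge\kappa_m+\sum_{n<m}nd_n\qquad\text{with}\qquad b_{k_m}(S)\le\delta_m,
\]
and let $d_m$, $N_m$ and $(u_{m,i})_{i\le N_m}$ be given by Lemma~\ref{lem:key}
for $\vare_m$ and $k_m$. Put
\[
X=\Big(\bigoplus_n\ell_p^n(\ell_2^{d_n})\Big)_p,\qquad
Y=\Big(\bigoplus_n\bigoplus_{i\le N_n}\ell_q^n\Big)_q .
\]
These spaces are isomorphic to $\ell_p$ and $Y_q$. Write $x\in X$ as $(x_n)$,
where $x_n=(x_{n,j})_{j\le n}$ and $x_{n,j}\in\ell_2^{d_n}$. Define
$W_{n,i}\colon X\to\ell_p^n$ and $T_M\colon X\to Y$ by
\[
W_{n,i}x=\big(\ip{x_{n,j}}{u_{n,i}}\big)_{j\le n},\qquad
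T_Mx=\big(1_M(n)S_nW_{n,i}x\big)_{n,i}.
\]
By Lemma~\ref{lem:key}(i), $\ip{x_{n,j}}{u_{n,i}}=y_{n,i}(j)+z_{n,i}(j)$, where
\[
\norm{(y_{n,i}(j))_i}_r\le3\norm{x_{n,j}},\qquad
\norm{(z_{n,i}(j))_i}_q\le3\vare_n\norm{x_{n,j}}.
\]
Since $p\le r<q$, Minkowski's inequality gives
\[
\big\|(\norm{y_{n,i}}_p)_i\big\|_r\le3\norm{x_n},\qquad
\big\|(\norm{z_{n,i}}_p)_i\big\|_q\le3\vare_n\norm{x_n}.
\]
Combining these over $n>m$, we find that for all $m\ge0$ and $x\in B_X$,
\[
(\norm{W_{n,i}x})_{n>m,\ i\le N_n}\in3(B_{\ell_r}+\vare_{m+1}B_{Y_q}).
\]
In particular, $T_M$ is well defined and $\norm{T_M}\le6$. Since
$\norm{S_nw}\le\norm{Sw}$ for $w\in\ell_p^n$, Lemma~\ref{lem:milman} gives
$b_{\kappa_m}(T_{M\setminus[1,m]})\le12\vare_{m+1}$ for $m\geq1$. The operator
$T_{M\cap[1,m]}$ has finite rank, so $T_M\in\fss$. If $m\notin M$, this rank is
at most $\sum_{n<m}nd_n$, and hence
\begin{equation}\label{eq:gap}
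b_{k_m}(T_M)\le6\delta_m\qquad(m\notin M).
\end{equation}

\emph{The test sequence.} Let $J_{m,i}\colon\ell_p^m\to X$ send $(a_j)_{j\le m}$
to the vector $(a_ju_{m,i})_{j\le m}$ in the $m$th summand. Let
$Q_{m,i}\colon Y\to\ell_q^m$ be the projection onto the summand $(m,i)$. These
maps are contractions, and
\begin{equation}\label{eq:copy}
Q_{m,i}T_MJ_{m,i}=S_m\qquad(m\in M,\ i\le N_m).
\end{equation}
Define
\[
\Phi_m(V)=\frac1{N_m}\sum_{i=1}^{N_m}\norm{Q_{m,i}VJ_{m,i}},\qquad V\in\cL(X,Y).
\]
Suppose that $\norm V\le1$ and $b_{k_m}(V)\le\delta_m$. For $j,j'\le m$ let
$V_{j',j}\colon\ell_2^{d_m}\to\ell_q^{N_m}$ be the operator that puts a vector in
position $(m,j)$ of $X$, applies $V$, and reads off the $j'$th coordinate of each
summand $(m,i)$. Lemma~\ref{lem:key}(ii) applies to $V_{j',j}$, and the $(j',j)$
entry of $Q_{m,i}VJ_{m,i}$ is $\ip{e_i}{V_{j',j}u_{m,i}}$. The norm of a matrix
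is at most the sum of the moduli of its entries, so
$\Phi_m(V)\le m^2\vare_m\le1/m$. By~\eqref{eq:gap} and the choice of $k_m$, all
operators $A$ and $B$ between the appropriate spaces therefore satisfy
\[
\Phi_m(AT_MB)\le\frac{6\norm A\norm B}m\quad(m\notin M),\qquad
\Phi_m(ASB)\le\frac{\norm A\norm B}m\quad(m\in\bn).
\]
Thus $(\Phi_m)$ is a test sequence, and $\Phi_m(V)\to0$ for all $V\in\cJ^S$.

\emph{The ideals.} Let $t\notin\Gamma$, $R\in\cI$ and $V\in\cJ^S+\cJ_\Gamma$. By
Lemma~\ref{lem:sep}, $\Phi_m(V)\to0$ along $M_t$. For each $m$ pick $i_m$ such
that $Q_m=Q_{m,i_m}$ and $J_m=J_{m,i_m}$ satisfy $\norm{Q_mVJ_m}\le\Phi_m(V)$.
By~\eqref{eq:copy},
\[
\norm{S_m-Q_mRJ_m}\le\norm{T_{M_t}-R-V}+\Phi_m(V)\qquad(m\in M_t).
\]
Lemma~\ref{lem:sections} now shows that
\begin{equation}\label{eq:dist}
\dist\big(T_{M_t},\ \cI\vee\cJ^S\vee\cJ_\Gamma\big)\ge\tfrac13\dist(S,\cI)>0
\qquad(t\notin\Gamma).
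\end{equation}
So the ideals $\cI\vee\cJ_\Gamma$ form a copy of $\cP(\br)$, which proves (i).

For $\cI=\{0\}$, inequality~\eqref{eq:dist} shows that $\cJ^S\neq\fss$ for every
$S\in\fss$ of norm one. Any norm-one operators $S^{(1)},S^{(2)},\dots$ in $\fss$
all factor through the single operator
$\diag(2^{-j}S^{(j)})\colon(\bigoplus\ell_p)_p\to(\bigoplus Y_q)_q$, which
belongs to $\fss$. This proves (ii).
\end{proof}

We record the scalar case of this construction.

\begin{cor}\label{cor:scalar}
Let $1<p<\infty$. There are a space $Z=(\bigoplus_n\ell_2^{d_n})_p$ and vectors
$u_{n,i}\in\{\pm d_n^{-1/2}\}^{d_n}$, $i\le N_n$, such that the operators
\[
U_M\colon Z\to\co,\qquad U_Mz=\big(1_M(n)\ip{z_n}{u_{n,i}}\big)_{n,i},
\]
are finitely strictly singular, and the seminorms
$\Psi_m(V)=\frac1{N_m}\big|\sum_i\ip{e_{m,i}}{Vu_{m,i}}\big|$ on
$\cL(Z,\ell_\infty)$ satisfy
\[
\Psi_m(AU_MB)\le6\norm A\norm B/m
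\qquad\big(m\notin M,\ A\in\cL(\co,\ell_\infty),\ B\in\cL(Z)\big).
\]
\end{cor}

\begin{proof}
Carry out the construction with $q=\infty$ and $Sx=x_1e_1$. Then $U_M$ factors
through $T_M$ by contractions. Apply~\eqref{eq:gap} and Lemma~\ref{lem:key}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
It is enough to find a copy $(\cJ_\Gamma)$ of $\cP(\br)$ inside $\fss$. Indeed,
the ideals with $\Gamma\supset\{0,1\}$ form another copy. Each of them has at
least three proper closed subideals, so it differs from $\{0\}$ and $\cK$, and
therefore contains $\cJ^{I_{p,q}}$.

For $(p,q)=(1,\infty)$ use Theorem~\ref{thm:l1c0}, and for $p>1$ use
Theorem~\ref{B} with $\cI=\{0\}$. For $p=1$ and $q<\infty$, apply
Corollary~\ref{cor:scalar} with the exponent $q'$. Then $Z^*$ is isomorphic to
$\ell_q$, and the operators $U_M^*\colon\ell_1\to Z^*$ are finitely strictly
singular by Lemma~\ref{lem:dual}. Since $(AU_M^*B)^*=B^*U_MA^*$, the seminorms
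$V\mapsto\Psi_m(V^*)$ form a test sequence for them. As $\Psi_m(U_M)=1$ for
$m\in M$, Lemma~\ref{lem:sep} applies. The last assertion of the theorem follows
from Section~\ref{sub:ideals}.
\end{proof}

\begin{rem}
Theorem~\ref{B} fails for $p=1$ and $q<\infty$. In that case
$\fss=\cL(\ell_1,\ell_q)$. Otherwise, as in the proof of Lemma~\ref{lem:dual},
the identities of the spaces $\ell_2^n$ would factor uniformly through $\ell_1$,
contrary to Grothendieck's theorem. By the lifting property of $\ell_1$, any
surjection $\ell_1\to\ell_q$ generates $\fss$. The surjections form a non-empty
open set, so by Zorn's lemma $\fss$ has a maximal proper closed subideal.
\end{rem}

We turn to function spaces. As in~\cite{JPS}, we obtain ideals of $\cL(L_1)$ from
operators $\ell_1\to L_1$ that send the unit vectors to $\pm1$-valued functions.

\begin{prop}\label{prop:L1}
There is a copy of $\cP(\br)$ in $\cL(\ell_1,L_1[0,1])$.
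\end{prop}

\begin{proof}
Apply Corollary~\ref{cor:scalar} with $p=2$. Take independent random variables
$\sigma_n,\xi_n$, $n\in\bn$, on $[0,1]$, with $\sigma_n$ uniform on $\{\pm1\}$
and $\xi_n$ uniform on $\{1,\dots,d_n\}$. Then
$Jz=\sum_n\sigma_n\sqrt{d_n}\,z_n(\xi_n)$ defines an isometry $J\colon Z\to L_2$,
and the functions $f_{n,i}=Ju_{n,i}$ have modulus one. Let
$\iota\colon L_2\to L_1$ be the inclusion, and put
\[
T_M=\iota JU_M^*,\qquad
\Phi_m(V)=\frac1{N_m}\Big|\sum_{i}\int_0^1f_{m,i}\cdot Ve_{m,i}\Big| .
\]
Then $\Phi_m(V)\le\norm V$, and $\Phi_m(T_M)=1$ for $m\in M$. By
Lemma~\ref{lem:sep} we need only check~\eqref{eq:test}. Let $A\in\cL(L_1)$ and
$B\in\cL(\ell_1)$. If $A\iota=\iota C$ for some $C\in\cL(L_2)$, then
$\Phi_m(AT_MB)=\Psi_m(B^*U_MJ^*C^*J)$, and~\eqref{eq:test} holds.

In general, $A$ has a modulus $\abs A\in\cL(L_1)$ of the same norm. Put
$h=\abs A1$ and $A_n=1_{\{h\le n\}}A$. The operator $A_n$ is bounded on $L_1$ and
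on $L_\infty$, hence on $L_2$, so~\eqref{eq:test} holds for $A_n$. If
$\norm f_2\le1$ and $s>0$, then $\abs f\le s+f^2/s$, and so
\[
\norm{(A-A_n)f}_1\le s\int_{\{h>n\}}h+\frac{\norm A}s .
\]
Thus $A_n\iota\to A\iota$ in norm, and~\eqref{eq:test} holds for $A$.
\end{proof}

\begin{thm}\label{thm:CK}
There is a copy of $\cP(\br)$ in $\cL(C[0,\omega^\omega])$.
\end{thm}

\begin{proof}
Let $h_n=2^{2^n}$ for $n\geq0$. In the notation of Section~\ref{sub:compact}, put
\[
X=\Big(\bigoplus_{n\ge1}C(K_{h_n})\Big)_\infty,\qquad
Y=\Big(\bigoplus_{n\ge1}C(K_{h_n^2})\Big)_\infty,\qquad
T_M=\diag\big(1_M(n)D_{h_n}\big).
\]
Recall that these are $\co$-sums. The one-point compactification of the disjoint
union of the $K_{h_n}$, or of the $K_{h_n^2}$, is countable, and its $\omega$th
derived set is a single point. By the Mazurkiewicz--Sierpi\'nski theorem
(see~\cite{R}) it is homeomorphic to $[0,\omega^\omega]$. So $X$ and $Y$ are
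hyperplanes of $C[0,\omega^\omega]$, and we may work in $\cL(X,Y)$.

Let $\Phi_m(V)=\abs{\varphi_{h_m}(V_m)}$, where $V_m$ is the $m$th diagonal block
of $V$. Then $\Phi_m(V)\le\norm V$, and $\Phi_m(T_M)=1$ for $m\in M$. Again it
remains to check~\eqref{eq:test}.

Fix $m\notin M$. The dual $Y^*$ is the $\ell_1$-space over the pairs $(n,t)$ with
$t\in K_{h_n^2}$. Define $\norm a_w=\sum w(n,t)\abs{a(n,t)}$ for $a\in Y^*$,
where
\[
w(n,t)=\begin{cases}1+2\abs t/h_n&\text{if }n<m,\\
1+2\abs t/h_n^2&\text{if }n\ge m.\end{cases}
\]
Then $\norm a\le\norm a_w\le(1+2h_{m-1})\norm a$. For $l\in\bn$ let $\Pi_l$ be
the contraction on $Y^*$ that sends $\delta_{(n,t)}$ to
$\delta_{(n,t\cap[1,l])}$ if $n\le l$, and to $0$ otherwise. It is the adjoint of
a finite-rank operator on $Y$, and $\Pi_la\to a$ in norm for every $a$. We claim
that
\begin{equation}\label{eq:potential}
\norm{T_M^*(a-\Pi_la)}+\norm{\Pi_la}_w\le\norm a_w+\frac4{h_{m+1}}\norm a
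\qquad(a\in Y^*).
\end{equation}
The left side is a continuous seminorm and the right side is a weighted
$\ell_1$-norm, so it suffices to consider $a=\delta_{(n,t)}$. If $n>l$, the left
side is at most $1$. If $n\le l$ and $n\notin M$, it equals
$w(n,t\cap[1,l])\le w(n,t)$. If $n\le l$ and $n\in M$, use the first bound
in~\eqref{eq:step} when $n<m$ and the second when $n>m$. This proves the claim.

Let $a_j\to a$ weak$^*$ in $B_{Y^*}$. Then $\Pi_la_j\to\Pi_la$ in norm for each
$l$. Apply~\eqref{eq:potential} to $a_j$, let $j\to\cU$, and then let
$l\to\infty$. We obtain
\begin{equation}\label{eq:increment}
\lim_{j\to\cU}\norm{T_M^*(a_j-a)}
\le\lim_{j\to\cU}\norm{a_j}_w-\norm a_w+\frac4{h_{m+1}} .
\end{equation}
Now let $A\in\cL(Y)$ and $B\in\cL(X)$ be contractions. The map
$t\mapsto a_t=A^*\delta_{(m,t)}$ from $K_{h_m^2}$ to $B_{Y^*}$ is
weak$^*$-continuous. So~\eqref{eq:increment}, applied in the variable $t_k$,
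gives
\[
\Lim\norm{T_M^*(a_{t|k}-a_{t|(k-1)})}
\le\Lim\norm{a_{t|k}}_w-\Lim\norm{a_{t|(k-1)}}_w+\frac4{h_{m+1}}
\]
for $1\le k\le h_m^2$. The sum over $k$ telescopes, and $h_m^2=h_{m+1}$. By
Lemma~\ref{lem:tree},
\[
\Phi_m(AT_MB)\le\frac{5+2h_{m-1}}{h_m}\qquad(m\notin M).
\]
The right side tends to $0$, so Lemma~\ref{lem:sep} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We use the classical isomorphic classifications; see \cite{AK,R}. A separable
infinite-dimensional $L_p(\mu)$ is isomorphic to $\ell_p$, or to $L_p[0,1]$ with
$p\ne2$. The latter contains a complemented copy of $\ell_p$, and also one of
$\ell_2$ if $p>1$. A separable infinite-dimensional $C(K)$ is isomorphic to $\co$
or contains a complemented copy of $C[0,\omega^\omega]$.

So if $X$ is isomorphic neither to $\co$ nor to any $\ell_p$, then it contains
complemented copies of one of the following: both $\ell_p$ and $Y_q$ for some
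$1\le p<q\le\infty$; both $\ell_1$ and $L_1[0,1]$; or $C[0,\omega^\omega]$. Apply
Theorem~\ref{A}, Proposition~\ref{prop:L1} or Theorem~\ref{thm:CK},
respectively, together with Section~\ref{sub:ideals}.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{B} holds for $p>1$ and fails for $p=1$, $q<\infty$. This leaves one
pair.

\begin{problem}
Is $\fss(\ell_1,\co)$ generated by a single operator? Does it have a maximal
proper closed subideal?
\end{problem}

By Theorem~\ref{B}, the ideal $\fss$ has no immediate predecessor when $p>1$. We
do not know what happens at the other end of the interval.

\begin{problem}
Let $1<p<q<\infty$. Does every closed ideal of $\cL(\ell_p,\ell_q)$ that properly
contains $\cJ^{I_{p,q}}$ have $2^\cont$ closed subideals?
\end{problem}

\end{document}
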